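\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\JJ}{\mathcal J}
\newcommand{\OO}{\mathcal O}
\newcommand{\Lie}{\mathcal L}
\newcommand{\del}{\partial}
\newcommand{\ba}{\overline}
\newcommand{\IP}[1]{\langle #1\rangle}

\begin{document}
\title{\bf Generalized K\"ahler metrics from\\ Poisson line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Gualtieri's theorem that a
positive Poisson line bundle on a compact holomorphic Poisson manifold
determines a family of generalized K\"ahler structures. We first lift
the Chern connection form to a local section of the Dirac structure of
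the Poisson tensor. We then obtain the entire family from the fact that
a Dirac structure is preserved by its own sections.
\end{abstract}

\section{Introduction}

The subject of this paper is the main result of~\cite{Branes}, which is
Theorem~7.1 there. It starts from a compact holomorphic Poisson manifold
$(M,I_0,\sigma)$ and a Poisson line bundle with a Hermitian metric of
positive curvature. It produces a canonical family of generalized
K\"ahler structures $(g_t,I_t,I_0)$, deforming the K\"ahler structure of
the line bundle, in which for $t\neq0$ the two complex structures agree
exactly where $\sigma$ vanishes. The theorem applies to every Poisson
Fano manifold. It extends Hitchin's construction for Del Pezzo
surfaces~\cite{Hitchin}, which grew out of an idea of Joyce recorded
in~\cite{AGG}.

The original proof uses generalized connections to find a vector field
satisfying two tensor equations. It integrates these to a solution of a
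nonlinear system, and then converts that solution into a pair of
generalized complex structures. The last of these stages was simplified
in~\cite{Ham}, while the first two were taken over unchanged.

We shall construct the same family, replacing the first two stages by
the single identity
\[
\Lie_X+i\omega=[X-V+\theta,\ \cdot\ ]+\Lie_V .
\]
Here $\omega$ is the K\"ahler form, and $\theta$ and $V$ are the Chern
connection and the Poisson module structure written in a holomorphic
frame. The identity is just the definition of the Courant bracket. We
\emph{define} the real vector field $X$ by asking that $X-V+\theta$ lie
in the Dirac structure of $\sigma$. Both terms on the right then
preserve this Dirac structure, so the flow of the left side preserves it
too, and what remains is linear algebra. The use of such a flow is
modelled on the proof by Frejlich and M\u arcu\c t~\cite{FM} of the
existence of symplectic realizations.

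Sections~\ref{dirac} and~\ref{taming} fix conventions and prove two
elementary facts, both essentially known. Section~\ref{construct} proves
the theorem, and the final section compares the argument with its
predecessors. Apart from the Cartan calculus, the only tool we use is
the basic theory of ordinary differential equations.

\section{Dirac structures}\label{dirac}

Let $M$ be a manifold of real dimension $2n$, with tangent bundle $T$,
and let $E=(T\oplus T^*)\otimes\CC$. A complex 2-form $\beta$ acts on
$E$ by $\beta(Y+\eta)=i_Y\beta$. The product of any two such operators
is zero, so $e^\beta=1+\beta$. The pairing and the Courant bracket on
$E$ are
\begin{equation}\label{bracket}
\IP{X+\xi,Y+\eta}=\tfrac12(\xi(Y)+\eta(X)),\qquad
[X+\xi,\ \cdot\ ]=\Lie_X-d\xi ,
\end{equation}
where the Lie derivative is extended complex-linearly in $X$.

A \emph{Dirac structure}~\cite{Courant} is an isotropic subbundle of $E$
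of rank $2n$ whose sections are closed under the bracket. On sections of
an isotropic subbundle the bracket is skew and obeys the Leibniz rule,
so closure may be tested on a local frame. By Cartan's formulae,
$e^\beta$ preserves the pairing and the bracket when $d\beta=0$, and it
then takes Dirac structures to Dirac structures.

Now let $\sigma$ be a holomorphic Poisson structure for some complex
structure on $M$. We write $\sigma\eta=\sigma(\eta,\cdot)$, and for
local holomorphic functions we put $\{f,g\}=\sigma(df,dg)$ and
$Z_f=\sigma\,df$. A holomorphic vector field, always taken to be of type
$(1,0)$, is \emph{Poisson} if it is a derivation of this bracket. Each
$Z_f$ is Poisson, by the Jacobi identity. As in~\cite{GCG}, define
\begin{equation}\label{dsigma}
D_\sigma=\{Y+\eta\in E\ :\ \eta\in T^*_{1,0},\ \ Y^{1,0}=\sigma\eta\}.
\end{equation}
Note that $D_\sigma$ contains $T_{0,1}$.

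\begin{prop}\label{poisson}
The bundle $D_\sigma$ is a Dirac structure, and its sections are
preserved by $\Lie_W$ for every local holomorphic Poisson vector field
$W$.
\end{prop}

\begin{proof}
The bundle is isotropic because $\sigma$ is skew. In holomorphic
coordinates it has the frame $\del/\del\bar z_j$, $Z_{z_j}+dz_j$, for
$1\le j\le n$. If $W$ is holomorphic and Poisson, then
\[
\Lie_W(\del/\del\bar z_j)=0,\qquad \Lie_W(Z_f+df)=Z_{Wf}+d(Wf),
\]
which proves the second assertion. By~\eqref{bracket}, the bracket with
$Z_{z_j}+dz_j$ is the Lie derivative along $Z_{z_j}$, so it preserves
sections of $D_\sigma$. The bracket with $\del/\del\bar z_j$ annihilates
the frame, whose coefficients are holomorphic.
\end{proof}

\section{Taming forms and generalized K\"ahler geometry}\label{taming}

A Dirac structure $D$ with $E=D\oplus\ba D$ defines a \emph{generalized
complex structure}: the real orthogonal operator $\JJ$ equal to $-i$ on
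$D$ and to $i$ on $\ba D$. Two commuting generalized complex structures
$\JJ_A,\JJ_B$ form a \emph{generalized K\"ahler structure}~\cite{Thesis}
if $\IP{\JJ_A\cdot,\JJ_B\cdot}$ is positive-definite on $T\oplus T^*$.
Equivalently, the pairing is positive on $C_+$ and negative on $C_-$,
where $C_\pm$ are the $\pm1$ eigenbundles of the self-adjoint involution
$-\JJ_A\JJ_B$.

Being definite and mutually orthogonal, $C_\pm$ are the graphs of
$b\pm g:T\to T^*$ for a 2-form $b$ and a Riemannian metric $g$.
Projecting $\JJ_B|_{C_\pm}$ to $T$ gives two $g$-orthogonal complex
structures $I_\pm$. As in~\cite{Branes}, we refer to the generalized
K\"ahler structure by the triple $(g,I_+,I_-)$.

A real 2-form $F$ \emph{tames} a complex structure $I$ if $F(x,Ix)>0$
for every nonzero $x\in T$. The following is a variant
of~\cite[Theorem~6.2]{Branes}; for the formulation by taming forms, see
also~\cite{OP,EFG}.

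\begin{prop}\label{criterion}
Let $F$ be a closed real 2-form taming two complex structures $I$ and
$J$. Suppose that a Dirac structure $D_B$ contains both
\[
\ell_+=e^{iF}T_{0,1}(J)\qquad\text{and}\qquad \ell_-=e^{-iF}T_{0,1}(I).
\]
Then $D_A=e^{iF}(T\otimes\CC)$ and $D_B$ define a generalized K\"ahler
structure $(g,J,I)$, with $g(x,x)=F(x,Jx)=F(x,Ix)$.
\end{prop}

\begin{proof}
Since $F$ is closed and nondegenerate, $D_A$ is a Dirac structure and
$E=D_A\oplus\ba{D_A}$. A vector in $T_{0,1}(J)\cap T_{1,0}(I)$ has the
form $x+iJx=x-iIx$ with $x$ real. Then $F(x,Jx)=-F(x,Ix)$, and taming
forces $x=0$. Therefore $D_A=\ell_+\oplus\ba{\ell_-}$, and
\[
E=\ell_+\oplus\ba{\ell_-}\oplus\ba{\ell_+}\oplus\ell_- .
\]
Counting ranks gives $D_B=\ell_+\oplus\ell_-$, so $E=D_B\oplus\ba{D_B}$.
The resulting operators $\JJ_A,\JJ_B$ are scalar on each of the four
summands. Hence they commute, and
$C_\pm\otimes\CC=\ell_\pm\oplus\ba{\ell_\pm}$.

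Thus $C_+$ and $C_-$ consist, respectively, of the elements
\[
\mathrm{Re}\ e^{iF}(x+iJx)=x-FJx,\qquad
\mathrm{Re}\ e^{-iF}(x+iIx)=x+FIx,
\]
for $x\in T$. Their squares under the pairing are $F(x,Jx)$ and
$-F(x,Ix)$, which gives definiteness and the formula for $g$. Finally,
for $a\in\ell_\pm$ we have $\JJ_B(\mathrm{Re}\,a)=\mathrm{Im}\,a$, so
$I_+=J$ and $I_-=I$.
\end{proof}

\section{Construction of the metrics}\label{construct}

Let $(M,I_0,\sigma)$ be a compact holomorphic Poisson manifold. Types
refer to $I_0$ unless another complex structure is indicated. A
\emph{Poisson module} structure~\cite{Pol} on a holomorphic line bundle
$L$ is a $\CC$-bilinear bracket of sheaves $\OO\times\OO(L)\to\OO(L)$
which is a derivation in its first argument and satisfies
\begin{align}
\{f,gs\}&=\{f,g\}s+g\{f,s\},\label{leibniz}\\
\{\{f,g\},s\}&=\{f,\{g,s\}\}-\{g,\{f,s\}\}.\label{flat}
\end{align}
Fix such a structure, together with a Hermitian metric on $L$ of
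positive curvature. The construction has five steps.

\begin{itemize}
\item[1.] \emph{The vector field.}
A local nonvanishing holomorphic section $s$ of $L$ determines a
holomorphic vector field $V$ and a $(1,0)$-form $\theta$ by
\[
\{f,s\}=(Vf)\,s,\qquad \theta=\del\log|s|^2 .
\]
The form $\theta$ is the Chern connection form, and $\omega=i\,d\theta$
is the K\"ahler form determined by $L$. Expanding~\eqref{flat} by means
of~\eqref{leibniz} gives $V\{f,g\}=\{f,Vg\}-\{g,Vf\}$, so $V$ is
Poisson.

If $s$ is replaced by $us$, with $u$ holomorphic and nowhere zero, then
$\theta$ changes by $du/u$, while $V$ changes by $-Z_u/u$
by~\eqref{leibniz}. Hence there is a unique global real vector field $X$
with
\begin{equation}\label{field}
X^{1,0}=V+\sigma\theta .
\end{equation}

\item[2.] \emph{The symmetry.}
Equation~\eqref{field} says that $X-V+\theta$ is a local section of
$D_\sigma$. Since $-d\theta=i\omega$, the definition~\eqref{bracket} of
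the bracket gives
\begin{equation}\label{key}
\delta:=\Lie_X+i\omega=[X-V+\theta,\ \cdot\ ]+\Lie_V .
\end{equation}
By Proposition~\ref{poisson}, each term on the right preserves sections
of $D_\sigma$. So does the globally defined operator $\delta$.

\item[3.] \emph{The flow.}
Let $\varphi_t$ be the flow of $X$, and set
\begin{equation}\label{family}
I_t=\varphi_t^*I_0,\qquad F_t=\int_0^1\varphi_{rt}^*\omega\,dr,\qquad
\Phi_t=e^{itF_t}\varphi_t^* .
\end{equation}
The forms $F_t$ are real and closed, they depend smoothly on $t\in\RR$,
and $F_0=\omega$. Since $\frac{d}{dt}(tF_t)=\varphi_t^*\omega$ and
$e^{itF_t}$ fixes 1-forms, we have $\frac{d}{dt}\Phi_t=\Phi_t\delta$ on
sections of $E$. We claim that
\begin{equation}\label{invariant}
\Phi_tD_\sigma=D_\sigma\qquad\text{for all }t.
\end{equation}

Fix $p\in M$ and $t_0\in\RR$, and choose a frame $a_j$ of $D_\sigma$
near $\varphi_{t_0}(p)$. By Step~2, $\delta a_j=\sum_k c_{jk}a_k$ for
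smooth functions $c_{jk}$. For $t$ near $t_0$, the vectors
$w_j(t)=(\Phi_ta_j)(p)$ form a basis of $(\Phi_tD_\sigma)_p$ and satisfy
\[
\dot w_j=\textstyle\sum_k c_{jk}(\varphi_t(p))\,w_k .
\]
By uniqueness for this linear system, a functional on $E_p$ which
annihilates all the $w_j(t_0)$ annihilates all the $w_j(t)$. So
$(\Phi_tD_\sigma)_p$ is locally constant in $t$,
proving~\eqref{invariant}.

Now $\varphi_t^*D_\sigma$ contains $T_{0,1}(I_t)$. Hence
$v+itF_tv\in D_\sigma$ for every $v\in T_{0,1}(I_t)$, which
by~\eqref{dsigma} gives
\begin{equation}\label{member}
F_tv\in T^*_{1,0},\qquad v^{1,0}=it\,\sigma F_tv .
\end{equation}
At $t=0$ the first condition holds because $\omega$ has type $(1,1)$.

\item[4.] \emph{The metric.}
By compactness, there is an $\epsilon>0$ such that $F_t$ tames both
$I_0$ and $I_t$ for $|t|<\epsilon$. The conditions~\eqref{member} say
precisely that $v+2iF_tv\in D_{t\sigma/2}$. Therefore the Dirac
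structure
\[
D_B=e^{-iF_t}D_{t\sigma/2}
\]
contains $e^{iF_t}T_{0,1}(I_t)$. It also contains
$e^{-iF_t}T_{0,1}(I_0)$, since $T_{0,1}(I_0)\subset D_{t\sigma/2}$.
Proposition~\ref{criterion} now yields a generalized K\"ahler structure
$(g_t,I_t,I_0)$, with
\begin{equation}\label{metric}
g_t(x,x)=F_t(x,I_0x).
\end{equation}

\item[5.] \emph{The coincidence locus.}
Let $Q=2(\sigma+\ba\sigma)$. This real bivector has the same zeros as
$\sigma$ and equals $2\sigma$ on $(1,0)$-forms, so~\eqref{member} gives
$v-iI_0v=itQF_tv$. Putting $v=x+iI_tx$ and taking imaginary parts, we
find
\begin{equation}\label{difference}
I_t-I_0=tQF_t .
\end{equation}
For $0<|t|<\epsilon$ the map $tF_t:T\to T^*$ is invertible. Hence
$I_t-I_0$ vanishes exactly where $\sigma$ does.
\end{itemize}

The vector field $X$ and the form $\omega$ depend only on the given
data, so the family is canonical. Each $\varphi_t$ is isotopic to the
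identity, so $[F_t]=[\omega]$. We have proved the following.

\begin{theorem}[{\cite[Theorem~7.1]{Branes}}]\label{main}
Let $(M,I_0,\sigma)$ be a compact holomorphic Poisson manifold, and let
$L$ be a positive holomorphic line bundle on $M$ with a Poisson module
structure. To each Hermitian metric of positive curvature on $L$, with
K\"ahler structure $(g_0,I_0)$, the formulae \eqref{field},
\eqref{family} and~\eqref{metric} canonically associate a smooth family
of generalized K\"ahler structures
\[
(g_t,I_t,I_0),\qquad -\epsilon<t<\epsilon,
\]
for some $\epsilon>0$, which is the given K\"ahler structure at $t=0$.
For $t\ne0$, the complex structures $I_t$ and $I_0$ agree at a point if
and only if $\sigma$ vanishes there. Moreover $(M,I_t)$ is biholomorphic
to $(M,I_0)$, and $\JJ_A$ is defined by a symplectic form
$F_t\in2\pi c_1(L)$.
\end{theorem}

\begin{example}
The anticanonical bundle $\wedge^nT_{1,0}$ is a Poisson module under
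$\{f,s\}=\Lie_{Z_f}s$; see~\cite{Pol}. Indeed, \eqref{leibniz} is the
Leibniz rule, \eqref{flat} follows from $[Z_f,Z_g]=Z_{\{f,g\}}$, and in
a coordinate frame
\[
Vf=-\sum_{j,k}\frac{\del\{z_j,z_k\}}{\del z_k}\,\frac{\del f}{\del z_j}
\]
is a derivation in $f$. So Theorem~\ref{main} applies to any holomorphic
Poisson structure on a Fano manifold.
\end{example}

\begin{example}
The signs may be checked on the noncompact model $\CC^2$, with
$\{z_1,z_2\}=1$, $V=0$ and $|s|^2=e^{-|z|^2}$. The flow is given by
$\dot z_1=\bar z_2$, $\dot z_2=-\bar z_1$, and
\[
tF_t=\sin t\cos t\ \omega
+i\sin^2t\ (dz_1\wedge dz_2-d\bar z_1\wedge d\bar z_2).
\]
The vector $v=\cos t\ \del/\del\bar z_1+\sin t\ \del/\del z_2$ lies in
$T_{0,1}(I_t)$, and $itF_tv=\sin t\ dz_1$, in agreement
with~\eqref{member}. The metric is $g_t=\frac{\sin2t}{2t}\,g_0$, for
$|t|<\pi/2$.
\end{example}

\section{Relation to earlier proofs}

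In terms of the Chern connection $\nabla$, Equation~\eqref{field} reads
$(Xf)s=\{f,s\}-\nabla_{Z_f}s$ for holomorphic $f$ and $s$. Up to
constant factors in the normalization of $\sigma$ and $\omega$, our
vector field and our family are therefore those of~\cite{Branes}. The
proof given there has three stages.

First, the Poisson module is identified with a generalized holomorphic
bundle, and its structure is extended to a unitary generalized
connection. The vector part of this connection satisfies
\begin{equation}\label{old1}
\Lie_XQ=0,\qquad \Lie_XI_0=Q\omega .
\end{equation}
The first of these equations is deduced from a generalized
Poincar\'e--Lelong formula and the existence of local generalized
holomorphic sections on a dense open set, or alternatively from the
tensor product of Dirac structures. Second, one integration and a
further differentiation lead from~\eqref{old1} to the system
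\begin{equation}\label{old2}
I_t-I_0=tQF_t,\qquad F_tI_t+I_0^*F_t=0,
\end{equation}
which describes a pair of space-filling branes. Third, $\JJ_A$ and
$\JJ_B$ are assembled as block matrices, and the integrability of
$\JJ_B$ is obtained from a criterion of~\cite{Thesis}.

In~\cite[Section~4.2]{Ham} the third stage is replaced by a
characterization of generalized K\"ahler structures through sums of
Dirac structures. Equation~\eqref{invariant} and the pair $(D_A,D_B)$
already appear there, in a different normalization. They are reached by
quoting the first two stages from~\cite{Branes} and
translating~\eqref{old2} into a gauge equivalence. The construction is
also interpreted in~\cite{BGZ}, by means of Courant symmetries and
holomorphic symplectic Morita equivalences. The existence theorems
of~\cite{Goto} and of the later sections of~\cite{Ham} need no line
bundle, but they rely on Hodge theory and the convergence of power
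series.

The contribution of this paper is to obtain~\eqref{invariant} directly
from the module axioms, through~\eqref{key}. This removes the
generalized connections, the equations~\eqref{old1}, the passage
to~\eqref{old2}, and the translation back to Dirac structures. The one
integrability statement, Proposition~\ref{poisson}, supplies both the
symmetry and the integrability of $\JJ_B$. The brane
equations~\eqref{old2} are still available, now as consequences: the
first is~\eqref{difference}, and the second is the real part of the
condition $I_0^*F_tv=iF_tv$ in~\eqref{member}.

The formula~\eqref{family} for the flow of a derivation of the Courant
bracket is standard~\cite{GCG}. Frejlich and M\u arcu\c t~\cite{FM}
(see also~\cite{Mein}) apply it to a section of a Dirac structure on
$T^*M$, formed from a Poisson spray and the tautological 1-form. They
thereby recover the symplectic realization of Crainic and
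M\u arcu\c t~\cite{CM}, whose symplectic form is, like $F_t$, an average
along a flow. In the argument above, the K\"ahler manifold takes the
place of $T^*M$, the Chern connection form that of the tautological
1-form, and $X$ that of the spray.

\end{document}
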